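\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}

\begin{document}

\title[Lefschetz property and powers of linear forms on a conic]{Lefschetz property and powers of linear forms: a proof by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{MM}, Migliore and Mir\'o-Roig conjectured that, in characteristic zero, the square of a general linear form acts with maximal rank on every artinian quotient of $\K[x,y,z]$ by powers of general linear forms. Almeida and Andrade \cite{AA} and, independently, Migliore and Nagel \cite{MN} confirmed this by computing linear systems of plane curves with fat base points. In this note we give a shorter and self-contained proof. We place the linear forms on a conic, where the theorem reduces to the fact that a polynomial in one variable has no more roots than its degree.
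\end{abstract}

\thanks{{\it 2020 Mathematics Subject Classification.} 13E10, 13D40, 14C20}

\maketitle

\tableofcontents

\section{Introduction}

Let $\K$ be a field of characteristic zero, $A$ a standard graded artinian $\K$-algebra and $L$ a general linear form. One says that $A$ has the {\it Weak Lefschetz Property} (WLP) if each map $\times L:[A]_{j-1}\to[A]_j$ has maximal rank, that is, is injective or surjective. It has the {\it Strong Lefschetz Property} (SLP) if the same is true for all powers of $L$.

We are concerned with quotients of $\K[x,y,z]$ by powers of linear forms. Schenck and Seceleanu \cite{SS} showed that they all have the WLP, and noted that $\times L^3$ can fail to have maximal rank even when the forms are general. The intermediate map $\times L^2$ can fail for special forms (see \cite{CHMN}). For general forms, its maximal rank was established by Migliore, Mir\'o-Roig and Nagel \cite{MMN} when there are four generators, and by Migliore and Mir\'o-Roig \cite{MM} when the exponents are equal. The full statement, proposed in (\cite{MM}, Conjecture 4.5), is due to Almeida and Andrade (\cite{AA}, Theorem 1.1) and to Migliore and Nagel (\cite{MN}, Theorem 5.3). Our purpose is to give a simpler proof of it.

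\begin{thm}\label{intro}
Let $A=\K[x,y,z]/(L_1^{a_1},\dots,L_r^{a_r})$ be artinian, where $a_1,\dots,a_r$ are arbitrary positive integers. If $L_1,\dots,L_r,L$ are general linear forms, then $\times L^2:[A]_{j-2}\to[A]_j$ has maximal rank for every $j$.
\end{thm}

We check the theorem on one explicit example, $L_i=x+iy+i^2z$ and $L=y$, which works for all exponents and all degrees. The key observation is that, modulo $y^2$, an ideal containing the $a$-th power of $x+iy+i^2z$ also contains the $(a+1)$-st power of its mirror image $x-iy+i^2z$. The two powers force a polynomial in one variable to have roots at $i$ and at $-i$, and the number of these roots is exactly the number of conditions that we need.

\section{Preliminaries}

Throughout, $R=\K[x,y,z]$, $I=(L_1^{a_1},\dots,L_r^{a_r})$ and $A=R/I$. A statement holds for {\em general} linear forms if it holds for all $(L_1,\dots,L_r,L)$ in a nonempty Zariski open subset of $[R]_1^{\,r+1}$. Since $[A]_{j-2}=0$ for $j<2$, we only consider $j\ge2$. We write $[n]_+=\max\{0,n\}$ and
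\[
N_j=\sum_{a_i\le j}\bigl(2(j-a_i)+1\bigr).
\]

We need a single lemma. It is essentially the case $k=2$ of a criterion of Migliore and Nagel (\cite{MN}, Proposition 4.2), and we include a direct proof.

\begin{lem}\label{criterion}
Let $L_1,\dots,L_r$ and $L\neq0$ be any linear forms. If
\begin{equation}\label{bound}
\dim_{\K}[R/(I,L^2)]_j\le[2j+1-N_j]_+,
\end{equation}
then $\times L^2:[A]_{j-2}\to[A]_j$ has maximal rank.
\end{lem}

\begin{proof}
If $N_j\ge 2j+1$, the cokernel $[R/(I,L^2)]_j$ of $\times L^2$ is zero. Otherwise put $B=R/(L^2)$, so that $\dim_{\K}[B]_m=2m+1$ for $m\ge0$. The map
\[
\bigoplus_{a_i\le j}[B]_{j-a_i}\longrightarrow[B]_j,\qquad (G_i)\longmapsto\sum G_iL_i^{a_i},
\]
has a source of dimension $N_j$, and its rank is at least $N_j$ by (\ref{bound}). So it is injective. Hence, in any relation $L^2F=\sum G_iL_i^{a_i}$ of degree $j$ in $R$, every $G_i$ is divisible by $L^2$. Cancelling $L^2$ gives $F\in I$, so $\times L^2$ is injective.
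\end{proof}

\section{Main Result}

The two earlier proofs of Theorem \ref{intro} begin in the same way. They use the WLP \cite{SS} to single out one degree, pass to a linear system of plane curves with fat base points by the duality of Emsalem and Iarrobino \cite{EI}, remove fixed lines by B\'ezout's theorem, and compute the dimension of the residual system. Then they diverge:

\vskip 2mm
\begin{itemize}
\item[(1)] Almeida and Andrade compare the result with the Hilbert function of $A$, using Cremona transformations and a case analysis on the exponents (see \cite{AA}, Section 3).
\item[(2)] Migliore and Nagel, whose proof is the simplest we know of, conclude with the criterion above (see \cite{MN}, Section 5).
\end{itemize}
\vskip 2mm

We keep that criterion and replace all of the common steps by one count of roots. Such a count is the standard way to treat powers of linear forms in {\em two} variables (see \cite{GS}), and placing points on a conic is a classical device (see for instance \cite{Cat}). We have not seen them applied to this problem. We now prove Theorem \ref{intro}, together with the example announced in the introduction.

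\begin{thm}\label{main}
Let $r\ge3$ and let $a_1,\dots,a_r$ be positive integers. The map $\times L^2:[A]_{j-2}\to[A]_j$ has maximal rank for every $j$
\begin{itemize}
\item[(i)] for $L=y$ and $L_i=x+iy+i^2z$, where $i=1,\dots,r$;
\item[(ii)] for general linear forms $L_1,\dots,L_r,L$.
\end{itemize}
\end{thm}

An artinian $A$ requires $r\ge 3$, so (ii) is Theorem \ref{intro}.

\begin{proof}
(i) By Lemma \ref{criterion}, it suffices to prove (\ref{bound}). Put $J=(I,y^2)$ and $\ell_t=x+ty+t^2z$, so that $L_i=\ell_i$. To each linear functional $\lambda:[R]_j\to\K$ vanishing on $[J]_j$ we attach the polynomial
\[
f_\lambda(t)=\lambda(\ell_t^{\,j})\in\K[t],
\]
where $\lambda$ is applied to the coefficient of each power of $t$. Its degree is at most $2j$.

The linear map $\lambda\mapsto f_\lambda$ is injective. Indeed,
\[
\ell_t^{\,j}\equiv(x+t^2z)^j+j\,t\,y\,(x+t^2z)^{j-1}\pmod{y^2}.
\]
On the right, the coefficient of $t^{2k}$ is $\binom jk x^{j-k}z^k$ and that of $t^{2k+1}$ is $j\binom{j-1}{k}x^{j-1-k}yz^k$. In characteristic zero these coefficients span $[R/(y^2)]_j$, so $f_\lambda=0$ forces $\lambda=0$.

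Next, for $s\in\K$ and $1\le a\le j+1$,
\begin{equation}\label{root}
\ell_s^{\,a}\in J\quad\Longrightarrow\quad (t-s)^{j-a+1}\ \text{ divides }\ f_\lambda .
\end{equation}
To see this, expand $\ell_t^{\,j}=(\ell_s+(\ell_t-\ell_s))^j$ by the binomial theorem. The terms containing $\ell_s$ at least $a$ times are killed by $\lambda$. The others contain $\ell_t-\ell_s$, which is a multiple of $t-s$, at least $j-a+1$ times.

Now $J$ contains $\ell_i^{\,a_i}$, and it also contains
\begin{equation}\label{mirror}
\ell_{-i}^{\,a_i+1}=(\ell_i-2iy)^{a_i+1}\in(\ell_i^{\,a_i},y^2).
\end{equation}
The elements $\pm1,\dots,\pm r$ of $\K$ are distinct, so by (\ref{root}) every $f_\lambda$ is a multiple of
\[
\prod_{a_i\le j}(t-i)^{j-a_i+1}(t+i)^{j-a_i}.
\]
This product has degree $N_j$, so its multiples of degree at most $2j$ form a space of dimension $[2j+1-N_j]_+$. Since the functionals $\lambda$ form the dual space of $[R/J]_j$, we obtain (\ref{bound}).

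\vskip 2mm
(ii) The space $[(I,L^2)]_j$ is the image of a matrix whose entries are polynomials in the coefficients of $L_1,\dots,L_r,L$. Inequality (\ref{bound}) is a lower bound for the rank of this matrix, hence an open condition. Let $U$ be the open set where $L\ne0$, the forms $L_1,L_2,L_3$ are linearly independent, and (\ref{bound}) holds for $2\le j\le a_1+a_2+a_3$. It is nonempty, because it contains the forms in (i). On $U$, Lemma \ref{criterion} gives maximal rank in these degrees, and in all higher degrees $[A]_j=0$.
\end{proof}

We close with the geometry behind the argument, which the proof does not use.

\begin{rem}\rm
In the language of \cite{EI}, a nonzero $\lambda$ defines a plane curve of degree $j$ with multiplicity at least $j-1$ at $P=(0:1:0)$ and at least $j-a_i+1$ at $P_i=(1:i:i^2)$. The polynomial $f_\lambda$ is the restriction of its equation to the conic $\{(1:t:t^2)\}$, and (\ref{root}) is the easy half of that duality, read on the conic. The line $PP_i$, which the earlier proofs remove $j-a_i$ times, meets the conic again at $t=-i$. Formula (\ref{mirror}) records this second intersection, and so no residual linear system has to be computed.
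\end{rem}

\begin{thebibliography}{9}

\bibitem{AA} C. Almeida and A. V. Andrade, {\em Lefschetz property and powers of linear forms in $\K[x,y,z]$}, arXiv:1703.07598.

\bibitem{Cat} M. V. Catalisano, {\em ``Fat'' points on a conic}, Comm. Algebra {\bf 19} (1991), 2153--2168.

\bibitem{CHMN} D. Cook II, B. Harbourne, J. Migliore and U. Nagel, {\em Line arrangements and configurations of points with an unexpected geometric property}, Compos. Math. {\bf 154} (2018), 2150--2194.

\bibitem{EI} J. Emsalem and A. Iarrobino, {\em Inverse system of a symbolic power, I}, J. Algebra {\bf 174} (1995), 1080--1090.

\bibitem{GS} A. V. Geramita and H. Schenck, {\em Fat points, inverse systems, and piecewise polynomial functions}, J. Algebra {\bf 204} (1998), 116--128.

\bibitem{MM} J. Migliore and R. M. Mir\'o-Roig, {\em On the strong Lefschetz problem for uniform powers of general linear forms in $k[x,y,z]$}, Proc. Amer. Math. Soc. {\bf 146} (2018), 507--523. Numbering as in arXiv:1611.04544.

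\bibitem{MMN} J. Migliore, R. M. Mir\'o-Roig and U. Nagel, {\em On the weak Lefschetz property for powers of linear forms}, Algebra Number Theory {\bf 6} (2012), 487--526.

\bibitem{MN} J. Migliore and U. Nagel, {\em The Lefschetz question for ideals generated by powers of linear forms in few variables}, J. Commut. Algebra {\bf 13} (2021), 381--405. Numbering as in arXiv:1703.07456.

\bibitem{SS} H. Schenck and A. Seceleanu, {\em The weak Lefschetz property and powers of linear forms in $\K[x,y,z]$}, Proc. Amer. Math. Soc. {\bf 138} (2010), 2335--2339.

\end{thebibliography}

\end{document}
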